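\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bw}{\mathrm{bw}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}

\title{A prime number theorem for clustering words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{perfectly clustering word, Burrows-Wheeler transform, discrete interval exchange,
Rauzy induction, linear equations in primes, Gowers norm}


\begin{document}

\begin{abstract}
Two positive integers are the letter counts of a Christoffel word exactly when they are coprime.
We show that this rule survives in a statistical form for clustering words on any alphabet, and
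that it does so even along the primes. For every irreducible permutation and every system of
linear forms of finite complexity, we give an asymptotic formula for the number of clustering
words on whose letter counts all the forms take prime values. For instance, if $p,q,r,s$ are
large random primes, then a perfectly clustering word with letter counts $(p,q,2r,2s)$ exists
with probability tending to $2/3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Perfectly clustering words extend Christoffel words to larger alphabets \cite{SP,FZ}, and much of
the combinatorial theory extends with them. In particular, Lapointe and Reutenauer \cite{LR} have
generalized the characterizations of de Luca--Mignosi and of Pirillo. The arithmetic of Christoffel
words has been harder to extend. A perfectly clustering word is determined up to conjugation by its
commutative image, and one would like to know which vectors occur. On small alphabets the answer is
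a coprimality condition:

- $(c_1,c_2)$ occurs if and only if $\gcd(c_1,c_2)=1$ (Mantaci, Restivo and Sciortino \cite{MRS});

- $(c_1,c_2,c_3)$ occurs if and only if $\gcd(c_1+c_2,c_2+c_3)=1$ (Pak and Redlich \cite{PR}).

\noindent These two rules reduce most counting questions to classical number theory. From four
letters on there is no formula of this kind \cite{KL}, and one decides whether a vector occurs by
running a Euclidean algorithm. The density of the vectors that occur is known \cite{DGZZ,D}, but a
density says nothing about a sparse set such as the primes.

Our main result (Theorem \ref{main}) is the analogue, for clustering words, of the theorem of Green,
Tao and Ziegler on linear equations in primes \cite{GT,GTZ}. It holds on every alphabet and for
every irreducible permutation. We may ask that the letter counts, the length, or any finite family
of pairwise non-parallel affine forms in the letter counts be prime, or be fixed multiples of
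primes. Among such vectors, those which pass one coprimality test are realized by a clustering word
with a probability that depends only on their class modulo $2$. For perfectly clustering words on
$k=2,3,4,5,6,7,\dots$ letters this probability is
$$1,\quad 1,\quad \tfrac23,\quad \tfrac12,\quad \tfrac{16}{45},\quad \tfrac14,\quad\dots$$
when one or two coordinates are odd, and it is $0$ otherwise. The main new tool is an inequality
(Theorem \ref{neumann}) which shows that a function left invariant by Rauzy induction cannot
correlate with a Gowers uniform function of a linear form.

Section 2 collects definitions and the results that we quote. Section 3 states the two theorems.
The lemmas are in Section 4 and the proofs of the theorems in Section 5. In Section 6 we deduce a
local-global principle and a limit law for interval exchanges with prime lengths.

\section{Clustering words and interval exchanges}

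We fix $k\geq 2$. We write $[X]=\{1,\dots,\lfloor X\rfloor\}$, and $\R_+^k$, $\Z_+^k$ for the sets
of real and of integer vectors with positive coordinates. The standard basis is $e_1,\dots,e_k$, and
$\one$ is its sum. For $x\in\R_+^k$ we put $|x|=x_1+\cdots+x_k$. The letter $p$ denotes a prime.

We often use two facts about a convex subset of $[0,N]^k$ (see \cite[Appendix A]{GT}). The number of
its integer points is its volume plus $O(N^{k-1})$. For $1\leq H\leq N$, the number of integer
points at distance $O(H)$ from its boundary is $O(HN^{k-1})$.

\subsection{Words}

Let $w$ be a primitive word on $\{a_1<\cdots<a_k\}$ in which every letter occurs. Its
\emph{commutative image} is $c=(c_1,\dots,c_k)$, where $c_i$ counts the occurrences of $a_i$. Sort
the conjugates of $w$ lexicographically and read their last letters: the result is the
\emph{Burrows-Wheeler transform} $\bw(w)$. For a permutation $\pi$ of $[k]$, the word $w$ is
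\emph{$\pi$-clustering} if
$$\bw(w)=a_{\pi(1)}^{c_{\pi(1)}}\cdots a_{\pi(k)}^{c_{\pi(k)}}.$$
It is \emph{perfectly clustering} if $\pi$ is the \emph{symmetric} permutation $i\mapsto k+1-i$.
For example, $adbccbd$ is perfectly clustering, since its transform is $ddccbba$. Every perfectly
clustering word is a product of two palindromes (\cite[Corollary 4.4]{SP}, see also \cite{LR}).

\subsection{Discrete interval exchanges}\label{exchanges}

It is convenient to replace a permutation by a pair $\pi=(<_0,<_1)$ of total orders on $[k]$. An
ordinary permutation corresponds to the natural order together with $\pi(1)<_1\cdots<_1\pi(k)$. The
pair is \emph{irreducible} if the two orders have no common initial segment other than $\emptyset$
and $[k]$. All our pairs are irreducible; a reducible permutation has no clustering word.

Let $c\in\Z_+^k$. Cut $[\,|c|\,]$ into intervals $I_i$ of lengths $c_i$ arranged in the order $<_0$,
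and also into intervals $J_i$ of the same lengths arranged in the order $<_1$. The \emph{discrete
interval exchange} $\sigma_{\pi,c}$ translates each $I_i$ onto $J_i$. The amount of translation is
$t_i=(\Omega c)_i$, where $\Omega=\Omega_\pi$ is the antisymmetric matrix with $\Omega_{ij}=1$ if
$i<_0j$ and $j<_1i$, and $\Omega_{ij}=0$ if the two orders agree on $\{i,j\}$. We put
$$\nu_\pi(c)=\text{number of cycles of }\sigma_{\pi,c},\qquad d_\pi(c)=\gcd(t_1,\dots,t_k),$$
and we call $c$ \emph{circular} if $\nu_\pi(c)=1$. The next result is due to Ferenczi and Zamboni
\cite[Theorem 4]{FZ}.

\begin{theorem}\label{FZ}
A vector of $\Z_+^k$ is the commutative image of a $\pi$-clustering word if and only if it is
circular. The word is then unique up to conjugation.
\end{theorem}

Since $\sigma_{\pi,c}$ preserves residues modulo $d_\pi(c)$, a circular vector has $d_\pi(c)=1$.
The converse fails. For the symmetric permutation, $(1,2,2,2)$ and $(2,1,2,2)$ both have $d_\pi=1$.
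The first is the commutative image of $adbccbd$, while the exchange of the second has the cycle
$(1\;6)$.

Call $i,j$ \emph{adjacent} if $\Omega_{ij}\neq0$. This graph on $[k]$ is connected. Indeed, an
element lying between two adjacent elements for $<_0$ is adjacent to one of them. The components
are therefore intervals for $<_0$, and the first one is a common initial segment of the two orders.
In particular the rank $r_p$ of $\Omega$ modulo $p$ is at least $2$.

\subsection{Rauzy induction}\label{rauzy}

We recall some standard facts from \cite{Ra,V,Y}. Let $i$ and $j$ be the last elements for $<_0$ and
$<_1$, and suppose that $c_i\neq c_j$. Remove the last $\min(c_i,c_j)$ points and take the first
return map of $\sigma_{\pi,c}$ to what is left. One gets an exchange $\sigma_{\pi',c'}$ with $c=Ec'$,
where $E=I+e_ie_j^{\mathsf T}$ if $c_i>c_j$, and $E=I+e_je_i^{\mathsf T}$ otherwise. The irreducible
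pair $\pi'$ depends only on $\pi$ and on which case occurs. This defines two \emph{arrows}
$\pi\to\pi'$ starting at $\pi$, each with its matrix $E$. The pairs that can be reached from $\pi$
form a strongly connected graph, the \emph{Rauzy class} $\mathcal R$.

No cycle lies inside the removed set, and $\Omega_{\pi'}=E^{\mathsf T}\Omega_\pi E$. Hence
$\nu_\pi(Ec)=\nu_{\pi'}(c)$ and $d_\pi(Ec)=d_{\pi'}(c)$, and $r_p$ is constant on $\mathcal R$. We
call a function $f:\mathcal R\times\Z_+^k\to[-1,1]$ \emph{invariant} if
$$f(\pi,Ec)=f(\pi',c)\quad\text{for every arrow $\pi\to\pi'$ and every $c\in\Z_+^k$.}$$

We denote a path in $\mathcal R$ by the product $M$ of the matrices of its arrows. Its \emph{cone}
is $M\R_+^k$, whose integer points are the vectors $Mx$, $x\in\Z_+^k$. Up to a null set, the cone of
a path is the disjoint union of the cones of its two extensions by one arrow. So, once $\pi$ is
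given, almost every $x\in\R_+^k$ determines an infinite path starting at $\pi$. The \emph{norm}
$\|M\|$ is the largest column sum. It tends to infinity along any infinite path, and each arrow at
most doubles it. We need three further facts.

\smallskip
(R1) Repeating the first kind of arrow leads from any pair back to itself. The matrix $U$ of this
loop satisfies $U\neq I$ and $(U-I)^2=0$, and $U-I$ is nonnegative.

(R2) For almost every $x$, the cones along the path of $x$ shrink to the ray through $x$. This is
the unique ergodicity theorem of Masur \cite{Ma} and Veech \cite{V}.

(R3) There are constants $C>1$ and $0<\varepsilon_0<1$ with the following property. Call $M$
\emph{balanced} if all its column sums are at least $\|M\|/C$. Then for every path $M$, the cones of
the balanced extensions $M'$ of $M$ with $\|M'\|\leq C\|M\|$ cover a proportion at least
$\varepsilon_0$ of the volume of $M\R_+^k\cap\{|x|\leq1\}$. This is due to Kerckhoff
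\cite[Corollary 1.7]{Ke}; see also \cite[Section 5]{AGY}.

\subsection{Gowers norms}\label{gowers}

Let $s\geq2$. For a real function $g$ on $[X]$, the number $\|g\|_{U^s[X]}^{2^s}$ is the average of
$\prod_{\epsilon\in\{0,1\}^s}g(n+\epsilon\cdot h)$ over the $(n,h)\in\Z\times\Z^s$ for which all the
$n+\epsilon\cdot h$ lie in $[X]$. This defines a norm. The norm $U^s(\Z/Q\Z)$ is defined in the same
way for complex functions, conjugating the factors for which $\epsilon$ has odd weight.
Multiplication by a character does not change it. If $Q>2^sX$ and $g$ is extended by zero, then
$\|g\|_{U^s(\Z/Q\Z)}\leq\|g\|_{U^s[X]}$. See \cite[Appendix B]{GT}.

We use the following consequence of the Cauchy-Schwarz inequality \cite[Theorem 2.3]{GW}. Let $Q$ be
prime and let $L_0,\dots,L_s$ be affine forms on $(\Z/Q\Z)^k$. Suppose that the linear part of $L_0$
is not a multiple of the linear part of any other $L_j$. If $|g_j|\leq1$ for all $j$, then
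\begin{equation}\label{cs}
\Big|Q^{-k}\sum_x\prod_{j=0}^sg_j(L_j(x))\Big|\leq\|g_0\|_{U^s(\Z/Q\Z)}.
\end{equation}

Let $\Lambda$ and $\mu$ be the functions of von Mangoldt and Möbius. For $z\geq2$ let
$\Lambda_z(n)=\prod_{p\leq z}\frac p{p-1}$ if $n$ has no prime factor $\leq z$, and $\Lambda_z(n)=0$
otherwise. By Mertens' theorem, $\Lambda_z\ll\log z$. The deepest result that we quote is due to
Leng \cite[Section 5]{Le}, building on \cite{TT,LSS}. It says that for all $s$ and $B$,
\begin{equation}\label{leng}
\|\mu\|_{U^s[X]}+\|\Lambda-\Lambda_z\|_{U^s[X]}\ll_{s,B}(\log X)^{-B},
\qquad z=\exp\big((\log X)^{1/10}\big).
\end{equation}
The constant is ineffective because Siegel's theorem is used.

\subsection{Brief history of the problem}\label{history}

Arnold \cite{Ar} asked for the probability that a symmetric exchange of three intervals is circular,
and Pak and Redlich \cite{PR} answered him. The cycles of a symmetric exchange are also the
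components of a meander. In that language, Karnauhova and Liebscher \cite{KL} showed that for
$k\geq4$ their number is not the gcd of two homogeneous integer polynomials in $c$. Delecroix,
Goujard, Zograf and Zorich \cite{DGZZ} proved that integer interval exchanges with a given number of
bands of periodic orbits equidistribute in $\R_+^k$; compare Mirzakhani's count of simple closed
curves \cite{Mi}. From their work and the volume formula of \cite{AEZ}, Delecroix
\cite[Theorem 1]{D} deduced that for the symmetric permutation the circular vectors have density
\begin{equation}\label{density}
\delta_k=\frac{k(k+1)}{2^{k-2g}\,\boldsymbol\pi^{2g}}\cdot\frac{(k-2)!!}{(k-3)!!},
\qquad g=\lfloor k/2\rfloor,
\end{equation}
among the compositions into $k$ parts with sum at most $N$, as $N\to\infty$. Here
$\boldsymbol\pi=3.14\dots$ and $0!!=(-1)!!=1$.

The circular vectors are produced from small ones by piecewise linear moves. Looking for primes
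among them is thus akin to the problem of Bourgain, Gamburd and Sarnak \cite{BGS} on prime points in
orbits of linear groups. We know of no earlier asymptotic formula for prime values on the circular
vectors when $\Omega$ has rank at least $4$.

\section{A prime number theorem for clustering words}

Let $\psi_1,\dots,\psi_m$ be affine forms in $k$ variables with integer coefficients. As in
\cite{GT}, we say that they have \emph{finite complexity} if their linear parts
$\dot\psi_1,\dots,\dot\psi_m$ are nonzero and pairwise non-proportional. Implied constants may
depend on $\mathcal R$, on the forms, and on the integers $b_i$ and $L$ below. They never depend on
$N$, on the convex set $K$, or on the functions $f$ and $g_i$.

\begin{theorem}\label{main}
For every irreducible permutation $\pi$ there is a function $\kappa_\pi:(\Z/2\Z)^k\to[0,1]$ with
the following properties.

(i) Let $\psi_1,\dots,\psi_m$ have finite complexity and let $b_1,\dots,b_m$ be positive integers.
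Let $K\subset(0,N]^k$ be a convex set on which the $\psi_i$ are positive, and let $\mathcal P$ be
the set of $c\in K\cap\Z^k$ such that every $\psi_i(c)/b_i$ is a prime. Then the number of
$\pi$-clustering words, up to conjugation, with commutative image in $\mathcal P$ is
$$\sum_{\substack{c\in\mathcal P\\ d_\pi(c)=1}}\kappa_\pi(c\bmod2)
+o\Big(\frac{N^k}{(\log N)^m}\Big)$$
as $N\to\infty$, uniformly in $K$.

(ii) One has $\kappa_\pi(a)>0$ if and only if some $\pi$-clustering word has a commutative image
congruent to $a$ modulo $2$.

(iii) Let $\pi$ be symmetric and $g=\lfloor k/2\rfloor$. If $a$ has one or two nonzero coordinates,
then $\kappa_\pi(a)$ is the rational number
$$\kappa_k=\frac{(k-2)!!}{(k-3)!!}\cdot\big(\text{coefficient of $x^{2g-1}$ in $\tan x$}\big).$$
Otherwise $\kappa_\pi(a)=0$.
\end{theorem}

Corollary \ref{euler} writes the main term as an Euler product. As in \cite{GT}, finite complexity
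is the natural limit of the method: the forms $c_1$ and $c_1+2$ would lead to the twin prime
conjecture.

The theorem rests on the following inequality, in which nothing is assumed about $f$ except
invariance.

\begin{theorem}\label{neumann}
Let $\psi_1,\dots,\psi_m$ have finite complexity and let $L\geq1$ be an integer. There is $\eta>0$
such that the following holds. Let $f$ be invariant, let $K\subset(0,N]^k$ be a convex set on which
the $\psi_i$ take values in $(0,LN]$, and let $g_1,\dots,g_m:[LN]\to[-1,1]$. Then for all
$\pi\in\mathcal R$,
$$\Big|\sum_{c\in K\cap\Z^k}f(\pi,c)\prod_{i=1}^mg_i(\psi_i(c))\Big|
\ll N^k\Big(\min_i\|g_i\|_{U^{2m}[LN]}+\frac1N\Big)^{\eta}.$$
\end{theorem}

The idea of using an invariance to remove the unknown function by the Cauchy-Schwarz inequality
comes from the criterion of Kátai \cite{Ka} and of Bourgain, Sarnak and Ziegler \cite{BSZ} for
multiplicative functions. Here the matrices of Rauzy induction play the part of multiplication by
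primes. The bound is polynomial in the Gowers norm, and this is what lets us reach the primes.

Both theorems are proved in Section \ref{proofs}.

\section{Some lemmas}

\begin{lemma}\label{tiles}
There is $\alpha>0$ such that for all $\pi\in\mathcal R$, $T\geq1$ and $D\geq2$, there is a family
$\mathcal F(T,D)$ of balanced paths starting at $\pi$, with norms in $[T,DT]$ and disjoint cones,
such that:

(a) the part of $[0,1]^k$ outside these cones has volume $O(D^{-\alpha})$;

(b) for $R\geq1$, the family has $O(R^k)$ paths $M$ of norm at most $R$, and $M\one$ lies in any
given affine hyperplane for only $O(R^{k-1})$ of them.
\end{lemma}

\begin{proof}
Take the balanced paths with norm in $[T,DT]$ which have no proper prefix with the same two
properties. Their cones are disjoint. Hence the vectors $M\one$ are distinct integer points, and
$|M\one|\leq k\|M\|$. This gives (b).

Choose $x$ at random in $\R_+^k\cap\{|x|\leq1\}$ and let $T_j=(2C)^jT$. Let $M_j$ be the first
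prefix of the path of $x$ with norm at least $T_j$, so that $\|M_j\|<2T_j$. Consider the event that
the path of $x$ has a balanced prefix with norm in $[T_j,T_{j+1})$. This event is determined by
$M_{j+1}$, and by (R3) its probability given $M_j$ is at least $\varepsilon_0$. So the first $n$ of
these events all fail with probability at most $(1-\varepsilon_0)^n$. Taking
$n=\lfloor\log D/\log(2C)\rfloor$ gives (a).
\end{proof}

The next two lemmas show that an invariant function has a mean on every residue class. Passing to a
limit measure and then using ergodicity is the method of \cite{Mi,DGZZ}. We give a direct argument,
since we need to keep track of congruences.

\begin{lemma}\label{rigid}
Let $q\geq1$ and let $\varphi$ be a bounded measurable function on
$\mathcal R\times\R_+^k\times(\Z/q\Z)^k$. Suppose that $\varphi(\pi,Ex,Ea)=\varphi(\pi',x,a)$ for
every arrow $\pi\to\pi'$, every $a$ and almost every $x$. Then $\varphi$ does not depend on $x$,
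outside a null set.
\end{lemma}

\begin{proof}
If $\chi$ is smooth with compact support, then $\int\varphi(\pi,e^vx,a)\chi(v)\,dv$ satisfies the
same hypothesis, and such functions approximate $\varphi$ in $L^1_{\rm loc}$. We may therefore
assume that $\varphi(\pi,rx,a)$ is Lipschitz in $\log r$, uniformly in $\pi,x,a$.

Fix $\pi$ and let $\Delta=\{u\in\R_+^k:|u|=1\}$. For $u_0\in\Delta$, let $M_n$ be the prefix of
length $n$ of the path of $u_0$, and put $F(r,a)=\varphi(\pi,ru_0,a)$. By (R2), the cones generate
the Borel sets of $\Delta$ up to null sets. Apply the martingale convergence theorem to the
functions $|\varphi(\pi,ru,a)-\lambda|$ of $u$, with $r,\lambda$ rational, and use the Lipschitz
bound. We find that for almost every $u_0$ and every compact $J\subset(0,\infty)$, the average of
$$\sup_{r\in J,\;a}|\varphi(\pi,ru,a)-F(r,a)|$$
over $u\in\Delta\cap M_n\R_+^k$ tends to $0$. By Lemma \ref{tiles}(a), for almost every $u_0$
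infinitely many $M_n$ are balanced. Fix $u_0$ with both properties.

Pass to a subsequence of balanced $M_n$ which end at the same pair $\pi'$, have the same reduction
$M$ modulo $q$, and are such that the linear forms $x\mapsto|M_nx|/\|M_n\|$ converge. Their limit
$h$ has positive coefficients. The map $u\mapsto M_nu/|M_nu|$ from $\Delta$ onto
$\Delta\cap M_n\R_+^k$ has Jacobian $|M_nu|^{-k}$, which varies by a factor at most $C^k$. It
follows that, in $L^1_{\rm loc}(\R_+^k)$,
\begin{equation}\label{blowup}
\varphi\Big(\pi',\frac{x}{\|M_n\|},a\Big)=\varphi\Big(\pi,\frac{M_nx}{\|M_n\|},Ma\Big)
\longrightarrow F(h(x),Ma).
\end{equation}

Let $U$ be the $q$-th power of the loop at $\pi'$ given by (R1), so that $U\equiv I\pmod q$. The
left side of (\ref{blowup}) does not change when $x$ is replaced by $Ux$. Since $F$ is continuous,
$F(h(Ux),a)=F(h(x),a)$ for all $x$ and $a$. Now $h(Ux)>h(x)$ on $\R_+^k$ and $U$ is unipotent, so
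$h\circ U$ is not proportional to $h$. Thus $h(Ux)/h(x)$ takes all values in some open interval.
Hence $F(\cdot,a)$ is invariant under an interval of dilations, and is constant.

This shows that $\varphi$ is constant along almost every ray, for every $\pi$. The left side of
(\ref{blowup}) is then $\varphi(\pi',x,a)$, which is therefore independent of $x$. Every pair in
$\mathcal R$ is the end of a path starting at $\pi'$, and the lemma follows.
\end{proof}

\begin{lemma}\label{means}
Let $f$ be invariant and $q\geq1$. There are numbers $\bar f_q(\pi,a)$ such that, as $N\to\infty$,
uniformly for convex $K\subset(0,N]^k$,
\begin{equation}\label{meaneq}
\sum_{\substack{c\in K\\ c\equiv a\ (q)}}f(\pi,c)=q^{-k}\bar f_q(\pi,a)\vol K+o(N^k).
\end{equation}
They satisfy $\bar f_q(\pi,Ea)=\bar f_q(\pi',a)$ for every arrow $\pi\to\pi'$.
\end{lemma}

\begin{proof}
Consider the signed measures $(q/N)^k\sum_{c\equiv a}f(\pi,c)\delta_{c/N}$. Any sequence of values
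of $N$ tending to infinity has a subsequence along which they converge vaguely, for all $\pi$ and
$a$. The limits have densities $\varphi(\pi,x,a)$ bounded by $1$. These satisfy the hypothesis of
Lemma \ref{rigid}, because $f$ is invariant and $\det E=1$. So they are constants $\varphi(\pi,a)$,
with $\varphi(\pi,Ea)=\varphi(\pi',a)$. Approximating convex sets by unions of small cubes, we see
that along the subsequence (\ref{meaneq}) holds with $\varphi$ in place of $\bar f_q$, uniformly for
convex $K\subset(0,BN]^k$, for each fixed $B$.

It remains to show that two such subsequences $(X_j)$ and $(N_i)$ have the same limits $\varphi$ and
$\varphi'$. Let $D\geq2$, $X=X_j$ and $N=N_i\geq X$. For $M\in\mathcal F(N/X,D)$, ending at $\pi_M$,
let $K_M=\{x\in\R_+^k:Mx\in(0,N]^k\}$. As $M$ is balanced, $K_M\subset(0,kCX]^k$. Hence
$$\sum_{\substack{c\in[N]^k\cap M\R_+^k\\ c\equiv a}}f(\pi,c)
=\sum_{\substack{x\in K_M\\ x\equiv M^{-1}a}}f(\pi_M,x)
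=q^{-k}\varphi(\pi,a)\vol K_M+O(\varepsilon_jX^k),$$
where $\varepsilon_j\to0$ does not depend on $M$ or $N$. By Lemma \ref{tiles} there are
$O((DN/X)^k)$ paths $M$, and the volumes of the $K_M$ add up to $N^k(1-O(D^{-\alpha}))$. Each $K_M$
has $\vol K_M+O(X^{k-1})$ integer points, so $O(N^k(D^{-\alpha}+D^k/X))$ points of $[N]^k$ lie
outside the cones. Summing over $M$ and letting $i\to\infty$ gives
$$|\varphi'(\pi,a)-\varphi(\pi,a)|\ll q^k\big(D^{-\alpha}+D^k(\varepsilon_j+1/X_j)\big).$$
Let $j\to\infty$, and then $D\to\infty$.
\end{proof}

We now compute these means for the circular vectors. In the symmetric case, the following lemma
describes the effect on commutative images of Lapointe's automorphisms $\lambda_\ell$ and
$\rho_\ell$ (\cite{La}, see also \cite[Section 2.2]{LR}).

\begin{lemma}\label{twist}
If $c\in\Z_+^k$ and $t=(\Omega c)_i$, then $\nu_\pi(c+|t|e_i)=\nu_\pi(c)$.
\end{lemma}

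\begin{proof}
Reversing both orders changes the sign of $t$, so we may assume $t>0$. Let $\sigma$ be the exchange
with lengths $c+te_i$. It still translates its $i$-th interval by $t$, since $\Omega_{ii}=0$. Let
$J$ consist of the last $t$ points of this interval. Then $\sigma(J)=J+t$ is disjoint from $J$, so
every cycle meets the complement of $J$.

Take the first return map to this complement and renumber the points. A point sent by $\sigma$ into
$J$ is now sent $t$ steps further, and the renumbering moves it $t$ steps back. The effect is
therefore to delete $J$ from the domain of $\sigma$, to delete $J+t$ from its range, and to close
both gaps. This gives $\sigma_{\pi,c}$.
\end{proof}

Put $\omega(v,x)=v^{\mathsf T}\Omega x$ and $\tau_v(x)=x+\omega(v,x)v$, so that
$\tau_v^n(x)=x+n\omega(v,x)v$. Let $G$ be the group generated by the $\tau_{e_i}$. It preserves
$\omega$, and $\gamma\tau_v\gamma^{-1}=\tau_{\gamma v}$ for $\gamma\in G$. Call $a\in(\Z/q\Z)^k$
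\emph{regular} if $\Omega a\not\equiv0\pmod p$ for every prime $p$ dividing $q$. The next lemma is
essentially contained in the theory of groups generated by transvections \cite{J,BH}, which was
applied to Rauzy induction in \cite{AMY}. We include a proof.

\begin{lemma}\label{orbits}
Let $q$ be even. Two regular elements of $(\Z/q\Z)^k$ which are congruent modulo $2$ lie in the same
orbit of $G$.
\end{lemma}

\begin{proof}
A suitable power of $\tau_{e_i}$ acts as $\tau_{e_i}$ modulo one prime power factor of $q$ and
trivially modulo the others. We may thus treat each prime $p$ separately. It suffices to prove that
$G$ is transitive on the regular vectors modulo $p$ when $p$ is odd, and that for any $p$ the orbit
of a regular vector modulo a power of $p$ contains all the vectors congruent to it modulo $p$.

Let $p$ be odd. Let $\mathcal D$ be the set of $v\in\F_p^k$ such that $\tau_v$ lies in the reduction
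of $G$. It contains the $e_i$, and is stable under $G$ and under scalars. If $v,v'\in\mathcal D$ and
$\omega(v,v')\neq0$, then applying powers of $\tau_{v'}$ to $v$ shows that
$v+\F_pv'\subset\mathcal D$.

Number the letters so that each one after the first is adjacent to an earlier one. Let $V_j$ be the
span of $e_1,\dots,e_j$, and let $R_j$ be the radical of $\omega$ on $V_j$; for $j\geq2$ it has
codimension at least $2$. We show by induction that $V_j\setminus R_j\subset\mathcal D$, the case
$j=2$ being clear. Write $e=e_{j+1}$ and let $v\in V_{j+1}\setminus R_{j+1}$. If $\omega(v,\cdot)$
vanishes on $V_j$, then $\omega(e,v)\neq0$, and $\omega(\tau_ev,\cdot)$ does not vanish on $V_j$.
Replacing $v$ by $\tau_ev$ if necessary, we may assume that $\omega(v,\cdot)$ does not vanish on
$V_j$. Write $v=v_0+\lambda e$ with $v_0\in V_j$, and choose $u\in V_j$ such that
$$\omega(u,e)\neq0,\qquad\omega(v,v_0-u)\neq0,\qquad u\notin R_j,\qquad v_0-u\notin R_j.$$
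This is possible because these conditions exclude a proportion at most $2/p+2/p^2<1$ of $V_j$. Then
$u+\lambda e$ and $v_0-u$ lie in $\mathcal D$, and
$\omega(u+\lambda e,v_0-u)=\omega(v,v_0-u)\neq0$. So their sum $v$ lies in $\mathcal D$.

Thus $\mathcal D$ contains every regular vector. If $\omega(v,v')\neq0$, then $v'-v$ is regular and
a power of $\tau_{v'-v}$ sends $v$ to $v'$. For any two regular vectors $v,v'$ there is $u$ with
$\omega(v,u)\neq0$ and $\omega(u,v')\neq0$. Transitivity follows.

Now let $p$ be any prime and let $x\in\Z^k$ satisfy $\Omega x\not\equiv0\pmod p$. We claim that the
vectors $v\in G\{e_1,\dots,e_k\}$ with $\omega(v,x)\not\equiv0\pmod p$ span $\F_p^k$. Given a letter
$l$, take a shortest path $i_0,\dots,i_n=l$ in the adjacency graph such that
$\omega(e_{i_0},x)\not\equiv0$. Put $v_0=e_{i_0}$ and $v_j=\tau_{e_{i_j}}(v_{j-1})$. As the path is
shortest, $v_j=v_{j-1}\pm e_{i_j}$ and $\omega(v_j,x)\equiv\omega(v_0,x)\not\equiv0$. The $v_j$ span
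a space containing $e_l$, which proves the claim.

For such a $v$ and $j\geq1$, the map $\tau_v^{p^j}\in G$ adds $p^j\omega(v,x)v$, modulo $p^{j+1}$,
to every vector congruent to $x$ modulo $p$. By the claim, the orbit of $x$ meets every class modulo
$p^{j+1}$ which lies above the class of $x$ modulo $p^j$. We conclude by induction on $j$.
\end{proof}

From now on $f^\circ$ is the indicator function of the circular vectors. It is invariant. We define
$$\kappa_\pi(a)=\overline{f^\circ}_2(\pi,a)\prod_{p>2}(1-p^{-r_p})^{-1},\qquad
f^*(\pi,c)=\begin{cases}\kappa_\pi(c\bmod2)&\text{if }d_\pi(c)=1,\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{local}
One has $0\leq\kappa_\pi\leq1$, the function $f^*$ is invariant, and $\kappa_\pi$ is constant on the
orbits of $G$. For even $q$, both $f^\circ$ and $f^*$ have mean
$$\kappa_\pi(a\bmod2)\prod_{p\nmid q}(1-p^{-r_p})$$
on a regular class $a$ modulo $q$, and mean $0$ on the other classes.
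\end{lemma}

\begin{proof}
Choose two adjacent letters $i,j$. When the other coordinates of $c$ are fixed, $t_i$ determines
$c_j$ modulo $p$ and $t_j$ determines $c_i$ modulo $p$. Moreover $|t_i|,|t_j|\leq kN$ on $[N]^k$.
So the number of $c\in[N]^k$ such that $d_\pi(c)$ is divisible by a prime larger than $y$ is
$O(N^k/y)$, for $y\leq N$. By the Chinese remainder theorem, the condition $d_\pi(c)=1$ therefore
has relative density $\prod_{p\nmid q}(1-p^{-r_p})$ in a regular class modulo $q$. It never holds
in the other classes. This gives the means of $f^*$. Since circular vectors have $d_\pi=1$, it also
shows that $\kappa_\pi\leq1$, and that $f^\circ$ vanishes on the classes which are not regular. The
invariance of $f^*$ follows from Section \ref{rauzy} and the last assertion of Lemma \ref{means}.

For each $i$, the form $(\Omega x)_i$ is nonzero, so it has constant sign $\pm$ on some closed ball
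$B\subset\R_+^k$. By Lemma \ref{twist}, $f^\circ(\pi,\tau_{e_i}^{\pm1}c)=f^\circ(\pi,c)$ for the
integer points $c$ of $NB$. Applying Lemma \ref{means} to $NB$ and to its image, we see that
$\overline{f^\circ}_q(\pi,\cdot)$ is invariant under $\tau_{e_i}$, and hence under $G$.

By Lemma \ref{orbits}, the value of $\overline{f^\circ}_q$ at a regular class $a$ thus depends only
on $a\bmod2$. Among the classes modulo $q$ above $a\bmod2$, the regular ones make up a proportion
$\prod_{p\mid q,\,p>2}(1-p^{-r_p})$. So $\overline{f^\circ}_2(\pi,a)$ is this product times
$\overline{f^\circ}_q(\pi,a)$, which is the stated formula.
\end{proof}

The last lemma is a variant of an estimate of Tao and Teräväinen \cite[Section 5]{TT}.

\begin{lemma}\label{sieve}
If $2\leq y\leq z\leq\exp((\log X)^{1/3})$, then
$\|\Lambda_z-\Lambda_y\|_{U^s[X]}\ll_sy^{-1/2^s}$.
\end{lemma}

\begin{proof}
The $2^s$-th power of the norm is a signed sum of the averages of
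$\prod_\epsilon\Lambda_{z_\epsilon}(n+\epsilon\cdot h)$, one for each choice of
$z_\epsilon\in\{y,z\}$. The signs add up to $0$. Each average is taken over the integer points of a
convex polytope of diameter $O(X)$ and volume $\gg X^{s+1}$. Up to normalization, it counts the
points which avoid, modulo each $p\leq z$, at most $2^s$ hyperplanes, none of which contains
$(n,h)=(1,0)$. For $d\leq X$, each residue class modulo $d$ contains its expected number of points
up to $O((X/d)^s)$.

We apply the fundamental lemma of the sieve \cite[Lemma 6.3]{IK} with level $X^{1/4}$. The
remainders add up to $O(X^{s+1/2})$, and $\log X^{1/4}/\log z\geq\frac14(\log X)^{2/3}$. Hence the
average is $\prod_{p\leq z}\xi_p+O(\exp(-\sqrt{\log X}))$, where $\xi_p$ is the average over
$\F_p^{s+1}$ of
$$\prod_{\epsilon\,:\,z_\epsilon\geq p}\frac p{p-1}\,1_{n+\epsilon\cdot h\neq0}.$$
The forms $n+\epsilon\cdot h$ are pairwise independent modulo every prime, so $\xi_p=1+O(p^{-2})$.
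For $p\leq y$ the number $\xi_p$ does not depend on the choice of the $z_\epsilon$. All the averages
thus agree up to $O(1/y)$.
\end{proof}

\section{Proofs of Theorems \ref{neumann} and \ref{main}}\label{proofs}

\subsection{Proof of Theorem \ref{neumann}}

Put $s=2m$. We may assume that the minimum is attained at $i=1$. Let
$$\theta=\|g_1\|_{U^s[LN]}+\frac1N,\qquad T=\theta^{-1/(4(k+1)^2)},\qquad
\Phi(c)=1_K(c)\prod_ig_i(\psi_i(c)).$$
The result is trivial unless $\theta$ is small, so we assume that $T$ and $N$ are large. Note that
$T\leq N^{1/(4(k+1)^2)}$.

Let $\mathcal F=\mathcal F(T,T)$ be given by Lemma \ref{tiles}. It has $O(T^{2k})$ elements, so the
number of points of $[N]^k$ outside its cones is
\begin{equation}\label{outside}
\ll N^kT^{-\alpha}+T^{2k}N^{k-1}\ll N^k(T^{-\alpha}+T^{-1}).
\end{equation}
Divide $\mathcal F$ into $O(\log T)$ classes, in each of which all paths end at the same pair $\pi'$
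and have norm in the same interval $[R,2R)$, with $T\leq R\leq T^2$. Let $\mathcal G$ be one of
these classes. By invariance, its cones contribute
$$S=\sum_{x\in\Z_+^k}f(\pi',x)\sum_{M\in\mathcal G}\Phi(Mx)$$
to the sum in the theorem. Since the paths are balanced, only the $x$ with $|x|\ll N/R$ matter. The
Cauchy-Schwarz inequality now removes $f$:
\begin{equation}\label{dispersion}
S^2\ll\Big(\frac NR\Big)^k\sum_{M,M'\in\mathcal G}|\Gamma(M,M')|,\qquad
\Gamma(M,M')=\sum_{x\in\Z_+^k}\Phi(Mx)\Phi(M'x).
\end{equation}

Call $(M,M')$ \emph{bad} if $\dot\psi_1\circ M$ is proportional to $\dot\psi_j\circ M'$ for some
$j$. A matrix of $\mathrm{SL}_k(\Z)$ does not change the gcd of the coefficients of a linear form.
The constant of proportionality is therefore determined, up to sign, by $j$. So for a given $M'$,
the number $\dot\psi_1(M\one)$ can take at most $2m$ values. By Lemma \ref{tiles}(b) there are
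$O(R^{2k-1})$ bad pairs. For these we use the trivial bound $\Gamma\ll(N/R)^k$. They contribute
$O(N^{2k}/R)$ to (\ref{dispersion}).

Suppose now that $(M,M')$ is not bad. Choose a prime $Q$ with $2^sLN<Q\leq2^{s+1}LN$. Over
$\mathbb Q$, the linear part of $\psi_1\circ M$ is not proportional to that of any of the $2m-1$
forms $\psi_j\circ M$ ($j\neq1$) and $\psi_j\circ M'$. The same is true modulo $Q$, because the
relevant $2\times2$ minors are $O(T^4)$, hence smaller than $Q$.

Let $K'=\{x\in\R_+^k:Mx\in K,\ M'x\in K\}$. It is convex, and it lies in $(0,N]^k$ because $M-I$ is
nonnegative. Regard its integer points as a subset of $(\Z/Q\Z)^k$, and each $g_i$, extended by
zero, as a function on $\Z/Q\Z$. Then
$$\Gamma(M,M')=\sum_{x\in(\Z/Q\Z)^k}1_{K'}(x)\prod_ig_i(\psi_i(Mx))\,g_i(\psi_i(M'x)).$$
Let $H=\lceil\theta^{1/(k+1)}N\rceil$. Replace $1_{K'}$ by its convolution with the uniform
probability measure on $[H]^k$. This changes the sum by $O(HN^{k-1})$. By the Cauchy-Schwarz
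inequality and Parseval's identity, the convolution is a linear combination of characters of
$(\Z/Q\Z)^k$ whose coefficients have absolute values adding up to at most $(Q/H)^{k/2}\ll(N/H)^k$.

Each character is a function of one linear form. If this form is a multiple of
$\dot\psi_1\circ M$, we absorb the character into $g_1$, which does not change the norm of $g_1$.
Otherwise we count it as one more form. In both cases there are at most $s$ forms besides
$\psi_1\circ M$, and (\ref{cs}) bounds the corresponding sum by $Q^k\theta$. Thus
$$\Gamma(M,M')\ll N^k\big(H/N+(N/H)^k\theta\big)\ll N^k\theta^{1/(k+1)}=N^kT^{-4(k+1)}.$$
There are $O(R^{2k})$ pairs, so those which are not bad contribute
$O(N^{2k}R^kT^{-4(k+1)})=O(N^{2k}/T)$ to (\ref{dispersion}).

Hence $S\ll N^kT^{-1/2}$. Summing over the classes and adding (\ref{outside}), we obtain the bound
$O(N^k(T^{-\alpha}+T^{-1/2}\log T))$. Since $T$ is a fixed negative power of $\theta$, the theorem
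follows. \qed

\subsection{Proof of Theorem \ref{main}(i)}

Choose $L$ such that $\psi_i\leq LN$ on $(0,N]^k$, and put $s=2m$. For an invariant $f$ and a
function $u$ on the positive integers, extended by zero to the other rationals, let
$$S_f(u)=N^{-k}\sum_{c\in K\cap\Z^k}f(\pi,c)\prod_{i=1}^mu\big(\psi_i(c)/b_i\big).$$
We first show that there is $y_0$ such that for each fixed $y\geq y_0$ and all large $N$,
\begin{equation}\label{transfer}
|S_f(\Lambda)-S_f(\Lambda_y)|\ll\frac1{\log y},
\end{equation}
with a constant independent of $y$. A single application of Theorem \ref{neumann} is not enough,
because $\Lambda$ is unbounded. We lower the level of the sieve in several steps instead.

Suppose that $u,u'$ take values in $[0,B]$ on $[LN]$, where $B\geq1$. Change $u$ into $u'$ in one
factor at a time, and apply Theorem \ref{neumann} after dividing each factor by $B$. The vertices of
a cube are all multiples of $b$ only if $n$ and $h$ are. So the norm of $n\mapsto(u-u')(n/b)$ on
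$[LN]$ is $\ll\|u-u'\|_{U^s[LN/b]}$, and we get
\begin{equation}\label{step}
|S_f(u)-S_f(u')|\ll B^m\Big(\max_i\|u-u'\|_{U^s[LN/b_i]}+\frac1N\Big)^\eta.
\end{equation}
We may assume $\eta\leq1$. Let $D=2^s(m+1)/\eta$, and choose $y_0\geq3$ such that
$(\log z)^D\leq\sqrt z$ for all $z\geq y_0$. Define
$$z_0=(\log N)^D,\qquad z_{j+1}=\max\big(y,(\log z_j)^D\big).$$
By (\ref{leng}) and Lemma \ref{sieve}, the norms of $\Lambda-\Lambda_{z_0}$ appearing in
(\ref{step}) are $O(z_0^{-1/2^s})$. Taking $B\ll\log N$, we obtain
$$|S_f(\Lambda)-S_f(\Lambda_{z_0})|\ll(\log N)^mz_0^{-\eta/2^s}=\frac1{\log N}.$$
In the same way, Lemma \ref{sieve} and (\ref{step}) with $B\ll\log z_j$ give
$$|S_f(\Lambda_{z_j})-S_f(\Lambda_{z_{j+1}})|\ll(\log z_j)^mz_{j+1}^{-\eta/2^s}
\leq\frac1{\log z_j}.$$
As long as $z_{j+1}>y$ we have $\log z_{j+1}\leq\frac12\log z_j$. So the sequence reaches $y$, and
the sum of $1/\log z_j$ over the $j$ with $z_j>y$ is at most $2/\log y$. This proves
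(\ref{transfer}).

Now take $f=f^\circ-f^*$. By Lemma \ref{local}, it is invariant and has mean $0$ on every class
modulo every even $q$. For fixed $y$, the weight $\prod_i\Lambda_y(\psi_i(c)/b_i)$ depends only on
$c$ modulo $b_1\cdots b_m\prod_{p\leq y}p$. So Lemma \ref{means} gives $S_f(\Lambda_y)\to0$,
uniformly in $K$. Letting $y\to\infty$ in (\ref{transfer}), we find that $S_f(\Lambda)\to0$.

It remains to remove the weights. Each value of $\psi_i$ is taken $O(N^{k-1})$ times on $[N]^k$.
Hence there are $O(N^k(\log N)^{-m-1})$ vectors $c$ for which some $\psi_i(c)/b_i$ is a proper prime
power or is less than $N(\log N)^{-m-1}$. They are negligible, both in the weighted sum and in the
count. For the other vectors with nonzero weight we have $c\in\mathcal P$, and the weight is
$(1+o(1))(\log N)^m$. Moreover (\ref{transfer}) for the constant function $1$ shows that
$S_1(\Lambda)\ll1$, so that $|\mathcal P|\ll N^k(\log N)^{-m}$. Therefore
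$$\sum_{c\in\mathcal P}\big(f^\circ(\pi,c)-f^*(\pi,c)\big)=o\big(N^k(\log N)^{-m}\big).$$
By Theorem \ref{FZ}, this is assertion (i). \qed

\subsection{Proof of Theorem \ref{main}(ii) and (iii)}

If $\kappa_\pi(a)>0$, then the class $a$ contains circular vectors. Conversely, let $c$ be circular.
Fix $D$ so large that the cones of $\mathcal F(T,D)$ cover half of $[0,1]^k$. Each of them meets
$[0,1]^k$ in a volume $O(T^{-k})$, so there are $\gg T^k$ of them. Extend each path by a path of
bounded length leading back to $\pi$. We get $\gg T^k$ loops $M$ at $\pi$, with disjoint cones and
norms $O(T)$. The vectors $Mc$ are distinct and circular, and $|Mc|\ll_cT$.

Some class modulo $2$ contains $\gg T^k$ of these vectors for arbitrarily large $T$, and so
$\overline{f^\circ}_2$ is positive on it. This class is $Mc\bmod2$ for a loop $M$. By Lemma
\ref{means}, $\overline{f^\circ}_2(\pi,Mc)=\overline{f^\circ}_2(\pi,c)$. Hence
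$\kappa_\pi(c\bmod2)>0$, which proves (ii).

Now let $\pi$ be symmetric, so that $t_i=\sum_{j>i}c_j-\sum_{j<i}c_j$. In a palindrome, at most one
letter occurs an odd number of times. A circular vector therefore has at most two odd coordinates,
and it has at least one since $d_\pi=1$.

Put $c_0=c_1+\cdots+c_k$. Modulo $2$ we have $t_i\equiv c_0+c_i$, so $\tau_{e_i}$ exchanges $c_0$
and $c_i$ and fixes the other coordinates. The $k(k+1)/2$ classes with one or two odd coordinates
are those for which exactly two of $c_0,\dots,c_k$ are odd. They thus form a single orbit of $G$.
By Lemma \ref{local}, $\kappa_\pi$ takes a constant value $\kappa$ on them, and it vanishes on the
other classes.

Since $t_i-t_{i+1}=c_i+c_{i+1}$, the kernel of $\Omega$ modulo $p$ is trivial for even $k$, and is
spanned by $(1,-1,\dots,-1,1)$ for odd $k$. So $r_p=2g$ for every $p$, and the density of the
circular vectors is
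$$\delta_k=\kappa\cdot\frac{k(k+1)}{2^{k+1}}\prod_{p>2}(1-p^{-2g})
=\frac{\kappa\,k(k+1)}{2^{k-2g}\cdot2(2^{2g}-1)\zeta(2g)}.$$
Comparing with (\ref{density}), we get
$$\kappa=\frac{(k-2)!!}{(k-3)!!}\cdot\frac{2(2^{2g}-1)\zeta(2g)}{\boldsymbol\pi^{2g}}.$$
By Euler's formula, the last factor is the coefficient of $x^{2g-1}$ in $\tan x$. \qed

\section{Consequences}

Two distinct primes are always the letter counts of a Christoffel word. On larger alphabets at most
two letter counts can be odd, and the statement takes the following form.

\begin{corollary}
Let $k$ be even, and let $p_1,\dots,p_k$ be chosen independently and uniformly among the primes up
to $N$. The probability that $(p_1,p_2,2p_3,\dots,2p_k)$ is the commutative image of a perfectly
clustering word tends to $\kappa_k$. For $k=4,6,8$ this limit is $2/3$, $16/45$, $272/1575$.
\end{corollary}

\begin{proof}
With probability tending to $1$, the primes $p_1,p_2$ are odd and distinct. Then exactly two
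coordinates are odd. Moreover $d_\pi(c)=\gcd(c_1,\dots,c_k)=1$, because $\Omega$ is invertible
modulo every prime. Apply Theorem \ref{main} with $\psi_i(c)=c_i$, $b_1=b_2=1$, and $b_i=2$ for
$i>2$.
\end{proof}

In general, the main term of Theorem \ref{main} is a product of local factors.

\begin{corollary}\label{euler}
In Theorem \ref{main}(i), suppose that all the $b_i$ are equal to $1$. Then the number of words is
$$\frac{\vol K\prod_p\beta_p+o(N^k)}{(\log N)^m}.$$
Here $\beta_p$ is $(1-1/p)^{-m}p^{-k}$ times the number of $a\in\F_p^k$ such that $\Omega a\neq0$
and $\psi_i(a)\neq0$ for all $i$, where for $p=2$ each $a$ is counted with weight $\kappa_\pi(a)$.
The product is positive if and only if some $\pi$-clustering word makes all the $\psi_i$ odd and
$\beta_p\neq0$ for every odd $p$.
\end{corollary}

\begin{proof}
By Lemmas \ref{means} and \ref{local} and the Chinese remainder theorem,
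$$S_{f^\circ}(\Lambda_y)=N^{-k}\vol K\prod_{p\leq y}\beta_p\prod_{p>y}(1-p^{-r_p})+o(1).$$
For large $p$ the linear parts of the $\psi_i$ are pairwise independent modulo $p$, and $r_p\geq2$.
Hence $\beta_p=1+O(p^{-2})$. Now use (\ref{transfer}), let $y\to\infty$, and remove the weights as
before. The last assertion follows from Theorem \ref{main}(ii).
\end{proof}

We can now answer Arnold's question for prime lengths and an arbitrary permutation.

\begin{corollary}
Let $\pi$ be irreducible, and let $c_1,\dots,c_k$ be chosen independently and uniformly among the
primes up to $N$. The law of the number of cycles of $\sigma_{\pi,c}$ converges in total variation
as $N\to\infty$. The limiting probability of a single cycle is positive if and only if there is a
$\pi$-clustering word in which every letter occurs an odd number of times.
\end{corollary}

\begin{proof}
Take $\psi_i(c)=c_i$ and $K=(0,N]^k$. For any function $\phi$ from the positive integers to
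$[-1,1]$, the function $f=\phi\circ\nu$ is invariant. By Lemma \ref{means}, $S_f(\Lambda_y)$
converges for each $y$. By (\ref{transfer}), so does $S_f(\Lambda)$, and hence so does the
expectation of $\phi(\nu_\pi(c))$. By Schur's theorem on $\ell^1$, the laws converge in total
variation.

For odd $p$, the vectors $\one$ and $\one+e_1$ have no zero coordinate modulo $p$. They are not both
in the kernel of $\Omega$, since $\Omega e_1\not\equiv0$. So $\beta_p\neq0$, and the second
assertion follows from Corollary \ref{euler}.
\end{proof}

The condition holds, for example, whenever $\pi$ is a $k$-cycle, since $\one$ is then circular.

Finally, Theorem \ref{neumann} applied to $f^\circ$, together with (\ref{leng}), gives cancellation
of the Möbius function over the commutative images of clustering words.

\begin{corollary}
Let $\pi$, the $\psi_i$ and $K$ be as in Theorem \ref{main}(i). For every $B$,
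$$\sum_{c\in K\text{ circular}}\ \prod_{i=1}^m\mu(\psi_i(c))\ll_BN^k(\log N)^{-B}.$$
\end{corollary}

We do not obtain such an error term in Theorem \ref{main}, because Lemma \ref{means} gives no rate
of convergence. We also leave open whether the theorem extends to simple closed curves on an
arbitrary surface, with Dehn-Thurston coordinates in place of letter counts.

\end{document}
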